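\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\def\B{\hfill $\Box$\medskip}
\def\pf{\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\bf AN IMPROVED LOWER BOUND ON THE NUMBER OF MONOCHROMATIC
3-TERM ARITHMETIC PROGRESSIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every $2$-coloring of $\{1,2,\dots,n\}$ contains at least
$$\frac{1727}{32768}\,n^2-O(n)$$
monochromatic $3$-term arithmetic progressions. Parrilo, Robertson, and
Saracino obtained the constant $\frac{1675}{32768}$ and gave a coloring that
attains $\frac{117}{2192}$. Our bound removes more than $70\%$ of the gap
between these values, and shows that their coloring is asymptotically within
$1.3\%$ of optimal among all colorings.
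\end{abstract}

\section*{\normalsize 1. Introduction}

Write $V(n)$ for the least number of monochromatic $3$-term arithmetic
progressions that a $2$-coloring of $\{1,\dots,n\}$ can have. In 1999, Graham
offered \$100 for the constant $\beta$ in $V(n)=\beta n^2(1+o(1))$. A random
coloring gives $\frac1{16}$. Parrilo, Robertson, and Saracino [PRS] showed that
the truth is smaller:
$$0.05111\ldots=\frac{1675}{32768}\le\beta\le\frac{117}{2192}=0.05337\ldots.$$
Their upper bound comes from a coloring with $12$ blocks and is believed to be
sharp. Butler, Costello, and Graham [BCG] arrived at the same coloring
experimentally. Greenwood, Kariv, and Williams [GKW] proved it optimal among
antisymmetric colorings with at most $12$ blocks. The lower bound comes from
semidefinite programming. That method has since been applied to other equations
[DVWW], but we know of no published improvement for progressions.

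Here we raise the lower bound to $\frac{1727}{32768}=0.05270\ldots$
(Theorem~9). We do not determine $\beta$.

The idea is that the semidefinite bound is wasteful wherever the color changes.
We smooth the coloring before applying that bound, and show that each sign
change of the smoothed coloring in the middle half of the interval earns a
definite gain. Two explicit test vectors then handle the colorings with too few
sign changes. The only result we quote is the positive definiteness of one
matrix from [PRS]. All other calculations can be checked by hand from the
Appendix.

\section*{\normalsize 2. Preliminaries}

We begin with the reduction to a quadratic form, which is essentially that of
[PRS]; see [BCG] and [GKW] for related continuous models. For a bounded
measurable function $f$ on the real interval $[0,64]$, put
$$E(f)=\iint_{0\le 2t-s\le64}f(s)f(t)\,ds\,dt+\frac14\Big(\int_0^{64}f\Big)^2 .$$

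Let $\chi:\{1,\dots,n\}\to\{-1,1\}$ be a coloring. The quantity
$\frac14\big(1+\chi(a)\chi(b)+\chi(c)\chi(b)+\chi(a)\chi(c)\big)$ is $1$ if
$a,b,c$ have the same color and $0$ otherwise. We sum it over the
$\frac{n^2}4+O(n)$ progressions $a<b<c$. If $m_o$ and $m_e$ are the sums of
$\chi$ over the odd and the even integers, then the products $\chi(a)\chi(c)$
add up to $\frac12(m_o^2+m_e^2-n)\ge\frac14(m_o+m_e)^2-\frac n2$. So the number
of monochromatic progressions is at least
$$\frac{n^2}{16}+\frac14\Big(\sum_{1\le2b-a\le n}\chi(a)\chi(b)
+\frac14(m_o+m_e)^2\Big)-O(n).$$
With $f(t)=\chi(\lceil nt/64\rceil)$, the expression in large parentheses is
$(n/64)^2E(f)+O(n)$. This proves the following.

\begin{lemma}
If $32E(f)\ge-c$ for all measurable $f:[0,64]\to[-1,1]$, then
$$V(n)\ge\Big(\frac1{16}-\frac{c}{2^{19}}\Big)n^2-O(n).$$
\end{lemma}

Next we state the result that we quote. Let $B$ be the $128\times128$ matrix
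with $B_{ik}=1$ if $k+1\le2i\le k+128$ and $B_{ik}=0$ otherwise. Let
$d_1,\dots,d_{128}$ be the numbers reproduced in the Appendix.

\medskip\noindent
{\bf Fact} ([PRS, Section 3.2 and Appendix], verified there by computer).
{\it The matrix $B+B^T+\mathrm{diag}(d_1,\dots,d_{128})$ is positive definite.}
\medskip

Put $D_j=4(d_{2j-1}+d_{2j})$ for $1\le j\le64$. Then $D_{65-j}=D_j$ and
$\sum D_j=5456$. We identify a vector $y\in\mathbb R^{64}$ with the step
function equal to $y_j$ on $(j-1,j]$, and define a symmetric matrix $M$ by
$$y^TMy=32E(y)+\sum_{j=1}^{64}D_jy_j^2 .$$
This form is invariant under the reflection $j\mapsto65-j$.

\begin{lemma}
The matrix $M$ is positive semidefinite.
\end{lemma}

\pf Given $y$, let $Y(t)=\int_0^ty$, and define $\xi\in\mathbb R^{128}$ by
$\xi_{2j-1}=\xi_{2j}=y_j$. The double integral in $E(y)$ equals
$$\int_0^{32}y(t)Y(2t)\,dt+\int_{32}^{64}y(t)\big(Y(64)-Y(2t-64)\big)\,dt .$$
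On $(\frac{i-1}2,\frac i2]$ we have $y(t)=\xi_i$. The other factor is linear
there, with value $\frac12\sum_kB_{ik}\xi_k$ at the midpoint. Hence, by the
Fact, $E(y)\ge\frac14\xi^TB\xi\ge-\frac18\sum d_k\xi_k^2=-\frac1{32}\sum D_jy_j^2$.
\B

The next lemma bounds the cost of moving color from one place to another.

\begin{lemma}
Let $f,\tilde f:[0,64]\to[-1,1]$ be measurable, and put $F(t)=\int_0^tf$ and
$\tilde F(t)=\int_0^t\tilde f$. If $F(64)=\tilde F(64)$, then
$$|E(f)-E(\tilde f)|\le3\int_0^{64}|F-\tilde F| .$$
\end{lemma}

\pf Extend $F$ to be constant on $(-\infty,0]$ and on $[64,\infty)$, and put
\begin{equation}
h_f(t)=F(2t)-F(2t-64)+F(32+t/2)-F(t/2)+\tfrac12F(64).
\label{eq:h}
\end{equation}
The linear map $f\mapsto h_f$ has the symmetric kernel
$\mathbf 1_{0\le2t-s\le64}+\mathbf 1_{0\le2s-t\le64}+\frac12$, and
$E(f)=\frac12\int fh_f$. On each half of $[0,64]$, one of the first two terms
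of (\ref{eq:h}) is constant. So $|h_f'|\le3$ almost everywhere whenever
$|f|\le1$. With $k=\frac12(f+\tilde f)$, we get
$$E(f)-E(\tilde f)=\int(f-\tilde f)h_k=-\int(F-\tilde F)h_k',$$
and the lemma follows. \B

\section*{\normalsize 3. Smoothing a Coloring}

Call $y\in[-1,1]^{64}$ {\it smooth} if $|y_{j+1}-y_j|\le\frac12$ for
$16\le j\le48$. We pass from an arbitrary measurable $f:[0,64]\to[-1,1]$ to a
smooth vector in two steps.

First, let $x_j$ be the mean of $f$ on $(j-1,j]$, and let $X(t)=\int_0^tx$. The
function $F-X$ vanishes at the integers, and on $(j-1,j)$ its slope lies in
$[-1-x_j,\,1-x_j]$. So the graph of an excursion of $F-X$ away from $0$, of
length $\ell$, lies in a triangle of area $\frac14\ell^2(1-x_j^2)$. These
lengths sum to at most $1$, so $\int_{j-1}^j|F-X|\le\frac14(1-x_j^2)$. By
Lemma~3,
\begin{equation}
32E(f)\ge32E(x)-24\sum_{j=1}^{64}(1-x_j^2).
\label{eq:avg}
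\end{equation}

The second step is an $\ell^1$-penalized least squares problem, in the spirit of
total variation denoising [ROF]. Put $y_j=x_j+\tau_j-\tau_{j-1}$, where
$\tau_j=0$ unless $16\le j\le48$. Choose $\tau_{16},\dots,\tau_{48}\in\mathbb R$
to minimize $\sum y_j^2+\sum|\tau_j|$. Optimality in $\tau_j$ says that
\begin{equation}
|y_{j+1}-y_j|\le\tfrac12\quad\mbox{and}\quad
|\tau_j|=2\tau_j(y_{j+1}-y_j)\qquad(16\le j\le48).
\label{eq:opt}
\end{equation}
Suppose that $k,\dots,l$ is a maximal run of indices with $y_j>1$. Then
(\ref{eq:opt}) gives $\tau_{k-1}\ge0\ge\tau_l$, so
$\sum_{j=k}^l(y_j-x_j)\le0$, which is impossible. Thus $y_j\le1$ for all $j$,
and likewise $y_j\ge-1$. Hence $y$ is smooth.

The function $\int_0^t(y-x)$ is piecewise linear with value $\tau_j$ at $t=j$.
So Lemma~3, (\ref{eq:opt}), and summation by parts give
\begin{equation}
32E(x)\ge32E(y)-96\sum|\tau_j|=32E(y)-192\sum y_j(x_j-y_j).
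\label{eq:smooth}
\end{equation}
Combining (\ref{eq:avg}) and (\ref{eq:smooth}), we obtain
$$32E(f)\ge y^TMy-5456+\sum_{j=1}^{64}
\Big(D_j(1-y_j^2)-24(1-x_j^2)-192y_j(x_j-y_j)\Big).$$

If $j<16$ or $j>49$, then $y_j=x_j$ and the summand is $(D_j-24)(1-x_j^2)$. The
only $D_j$ below $24$ are $D_4=D_{61}=7$ and $D_5=D_{60}=23$, so these summands
total at least $-36$.

If $16\le j\le49$, we write the summand as
$$(D_j-96)(1-y_j^2)+\big(72+96y_j^2+24x_j^2-192x_jy_j\big).$$
The minimum of the second part over $|x_j|\le1$ is $g(|y_j|)$, where
$$g(s)=\begin{cases}72-288s^2&\text{if }0\le s\le\frac14,\\
96(1-s)^2&\text{if }\frac14\le s\le1.\end{cases}$$
In this range of $j$, the only $D_j$ below $96$ are $D_{31}=D_{34}=92$ and
$D_{32}=D_{33}=78$. So replacing $D_j-96$ by $a_j=\max(D_j-96,0)$ costs at most
$44$ in total. Define
$$G_j(s)=a_j(1-s^2)+g(s),\qquad\Psi(y)=y^TMy+\sum_{j=16}^{49}G_j(|y_j|).$$
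Since $5456+36+44=5536$, we have proved the following.

\begin{lemma}
For every measurable $f:[0,64]\to[-1,1]$ there is a smooth $y$ with
$32E(f)\ge\Psi(y)-5536$.
\end{lemma}

\section*{\normalsize 4. Calculations for Smooth Vectors}

We will show that $\Psi(y)\ge400$ for every smooth $y$. Note that $\Psi$ is
unchanged by negation and by reflection. The smooth vectors form a convex body
and $\Psi$ is continuous, so we may assume that no $y_j$ is $0$. Interpolate the
points $(j,y_j)$ linearly, and let $Z$ be the set of zeros of the resulting
function in the real interval $[17,48]$. Then $Z$ is finite and contains no
integer.

\subsection*{\normalsize 4.1 The Gain from a Sign Change}

As in the Modica--Mortola theory of phase transitions [MM], a change of sign
forces $y$ to pass through values at which $G_j$ is large. For a finite set
$P\subset[17,48]$, put
$$\rho_j(P)=\min\big(1,\tfrac12\,\mathrm{dist}(j,P)\big),\qquad
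\Gamma(P)=\sum_{j=16}^{49}G_j(\rho_j(P)),$$
with $\rho_j(\emptyset)=1$. Each $G_j$ is decreasing on $[0,1]$, and $G_j(1)=0$.
If $P\subseteq Z$, then $|y_j|\le\rho_j(P)$ for $16\le j\le49$. So Lemma~2 gives
\begin{equation}
\Psi(y)\ge\Gamma(P)\qquad(P\subseteq Z).
\label{eq:basic}
\end{equation}
Enlarging $P$ cannot decrease $\Gamma(P)$. Also,
$\Gamma(P\cup P')=\Gamma(P)+\Gamma(P')$ if $\mathrm{dist}(P,P')\ge4$.

Write $\Gamma(z)$ for $\Gamma(\{z\})$. The four smallest values of
$\rho_j(\{z\})$ are $t,\frac12-t,\frac12+t,1-t$ for some $t\in[0,\frac14]$, and
the others are $1$. The corresponding values of $g$ add up to $120$, whatever
$t$ is. Hence
$$\Gamma(z)=120+\sum_{|j-z|<2}a_j\Big(1-\frac{(j-z)^2}4\Big).$$
In particular, $\Gamma(z)$ is concave between consecutive integers. It is
therefore at least the linear interpolation of the following values, extended by
$\Gamma(65-z)=\Gamma(z)$.
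$$\begin{array}{c|cccccccc}
z&17&18&19&20&21&22&23&24\\
\Gamma(z)&140&147.25&160.5&194.5&240.5&279&295.25&279.75\\ \hline
z&25&26&27&28&29&30&31&32\\
\Gamma(z)&232.25&175.5&152.25&169.5&182.75&162.25&132&120
\end{array}$$
We read off that $\Gamma(z)\ge120$ throughout $[17,48]$, and that
\begin{equation}
\Gamma(z)\ge\begin{cases}
140&\text{if }z\notin(30.5,34.5),\\
173&\text{if }z\in[19.9,26.1],\\
232&\text{if }z\in[21,25],\\
280&\text{if }z\in[22.1,23.9].\end{cases}
\label{eq:gamma}
\end{equation}

\begin{lemma}
Let $17\le p<23<q\le48$.

{\rm(a)} If $q-p<4$, then $\Gamma(\{p,q\})\ge280$.

{\rm(b)} If $q+4\le r\le48$, then $\Gamma(\{p,q,r\})\ge400$.
\end{lemma}

\pf (a) By (\ref{eq:gamma}) we may assume that $p<22.1$ and $q>23.9$. Then both
points lie in $[19.9,26.1]$, and at least one lies in $[21,25]$. So
$\Gamma(p)+\Gamma(q)\ge405$. The excess of this sum over $\Gamma(\{p,q\})$ is
$\sum_jG_j\big(\max(\rho_j(\{p\}),\rho_j(\{q\}))\big)$. Only $j=22,23,24$ can
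contribute, so the excess is at most
$G_{22}(0.95)+G_{23}(0.45)+G_{24}(0.95)<7+89+7$.

(b) If $q-p<4$, then (a) gives $280+120$. Otherwise the three points are at
mutual distance at least $4$. At most one of them lies in $(30.5,34.5)$, so we
get $140+140+120$. \B

\subsection*{\normalsize 4.2 Two Test Vectors}

When $Z$ is small we need the term $y^TMy$. By Lemma~2, every vector $w$
satisfies
\begin{equation}
y^TMy\ge2\,y^TMw-w^TMw .
\label{eq:test}
\end{equation}
The Appendix lists a symmetric integer vector $w^+$ and an antisymmetric integer
vector $w^-$, together with $Mw^+$ and $Mw^-$. Define
$$u^+_j=\frac{(Mw^+)_j}{1200}\quad(17\le j\le48),\qquad
u^-_j=\frac{(Mw^-)_j}{160}\quad(17\le j\le23\mbox{ or }42\le j\le48),$$
and let all other coordinates of $u^\pm$ be $0$. The vectors $w^\pm$ were chosen
to make the discarded coordinates small. We have $0\le u_j^+<11.75$ and
$|u_j^-|\le23.375$. Also, $u^-$ is positive on $17,\dots,23$ and negative on
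$42,\dots,48$.

The next lemma will let us replace $|y_j|$ by $\rho_j(P)$ at a small cost. We
write $t_+=\max(t,0)$, and note that $0\le a_j\le74$.

\begin{lemma}
Let $16\le j\le49$, $0\le\mu\le36$, and $\phi(s)=G_j(s)+2\mu s$. If
$0\le s\le\rho\le1$, then
$$\phi(s)\ge\phi(\rho)-\frac{(\mu-a_j)_+^2}{96-a_j}
-\frac{\mu^2}{288}\,\mathbf 1_{\rho<1/4}.$$
\end{lemma}

\pf On $[0,\frac14]$ we have $\phi'(t)\le2\mu-576t$, whose positive part has
integral at most $\mu^2/288$. This settles the case $\rho<\frac14$.

Now let $\rho\ge\frac14$. The function $\phi$ is concave on $[0,\frac14]$, and
$\phi(0)-\phi(\frac14)=18+\frac{a_j}{16}-\frac\mu2\ge0$. So we may assume that
$s\ge\frac14$. On $[\frac14,1]$ we have $\phi'(t)=2(\mu-a_j)-2(96-a_j)(1-t)$,
whose positive part has integral at most $(\mu-a_j)_+^2/(96-a_j)$. \B

For real $z$, let $\lambda_z(j)$ be $(j-z)/2$ truncated to $[-1,1]$. Put
$\lambda_{-\infty}=1$ and $\lambda_\infty=-1$. Let $I$ be a closed interval with
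endpoints $z\le z'$, possibly a point or a half-line. Define
$$\pi_I(j)=\max\big(-\lambda_z(j),\lambda_{z'}(j)\big),\qquad
C^\pm(I)=2\sum_j|u_j^\pm|\big(1-\pi_I(j)\big).$$
Enlarging $I$ cannot decrease $C^\pm(I)$.

\begin{lemma}
Let $N$ be the union of $k\ge0$ disjoint closed intervals $I_1,\dots,I_k$, and
let $P\subseteq Z\cap N$ contain all their finite endpoints.

{\rm(a)} If $|P|\le4$ and $u_j^+y_j\ge0$ for all $j\notin N$, then
$\Psi(y)\ge600+\Gamma(P)-\sum_iC^+(I_i)$.

{\rm(b)} If $|P|\le2$ and $u_j^-y_j\ge0$ for all $j\notin N$, then
$\Psi(y)\ge346+\Gamma(P)-\sum_iC^-(I_i)$.
\end{lemma}

\pf Let $(w,u,C)$ be $(w^+/1200,\,u^+,C^+)$ in (a) and $(w^-/160,\,u^-,C^-)$ in
(b). By (\ref{eq:test}),
$$\Psi(y)\ge\sum_{j=16}^{49}\big(G_j(|y_j|)+2u_jy_j\big)-w^TMw-2\|Mw-u\|_1 .$$
Write $\rho_j=\rho_j(P)$. For $j\in N$, the summand is at least
$G_j(\rho_j)-2|u_j|\rho_j$. For $j\notin N$, we apply Lemma~6 with $\mu=|u_j|$,
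$s=|y_j|$, and $\rho=\rho_j$. At most $|P|$ indices have $\rho_j<\frac14$.

Put $\sigma_j=-\rho_j$ for $j\in N$ and $\sigma_j=\rho_j$ otherwise. If
$j\in I_i$, then $\sigma_j\ge\pi_{I_i}(j)$. If $j\notin N$, then
$\sigma_j=\min_i\pi_{I_i}(j)$, or $\sigma_j=1$ when $k=0$. In all cases
$1-\sigma_j\le\sum_i(1-\pi_{I_i}(j))$. Hence
$2\sum|u_j|\sigma_j\ge2\|u\|_1-\sum_iC(I_i)$, and so
$$\Psi(y)\ge\Gamma(P)-\sum_iC(I_i)+2\|u\|_1-\epsilon,$$
where $\epsilon$ is the sum of the last four quantities in this table.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&\mbox{(a)}&\mbox{(b)}\\ \hline
2\|u\|_1&4\cdot184108/1200=613.69\ldots&4\cdot15680/160=392\\ \hline
w^TMw&7358666/1200^2<5.12&636860/160^2<24.88\\
2\|Mw-u\|_1&4\cdot193/1200<0.65&4\cdot430/160=10.75\\
\sum(|u_j|-a_j)_+^2/(96-a_j)&<5.56&<5.86\\
|P|\max u_j^2/288&<1.92&<3.80
\end{array}$$
Up to reflection, the nonzero terms in the next-to-last row are $j=27,31,32$ in
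(a) and $j=17,18,19$ in (b). Thus $2\|u\|_1-\epsilon$ exceeds $600$ in (a) and
$346$ in (b). \B

It remains to estimate the costs $C^\pm$. Put $S^\pm(z)=C^\pm((-\infty,z])$, so
that $C^\pm([z,\infty))=S^\pm(65-z)$. The functions $S^\pm$ are nondecreasing
and are linear between consecutive integers. At an integer $z$,
$$S^\pm(z)=4\sum_{j\le z-2}|u_j^\pm|+3|u_{z-1}^\pm|+2|u_z^\pm|+|u_{z+1}^\pm|.$$
To within $0.01$, the values we need are as follows.
$$\begin{array}{c|ccccccc}
z&17&18&19&20&21&22&23\\
S^-(z)&65.93&124&194.98&252.70&300.23&340.15&367.18\\ \hline
z&21&23&24&25&26&27&28\\
S^+(z)&129.71&208.97&253.06&297.25&339.69&380.31&420.78
\end{array}$$
Comparing with the table for $\Gamma$, and using concavity between integers, we
find that
\begin{align}
\Gamma(z)-S^-(z)&\ge-63&&(17\le z\le22.1),\label{eq:A}\\
\Gamma(z)-S^+(z)&\ge0&&(17\le z\le23),\label{eq:B}\\
\Gamma(z)+S^+(z)&\ge515&&(23.9\le z\le48).\label{eq:C}
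\end{align}
In (\ref{eq:B}) we used $S^+<140$ on $[17,21]$ and $S^+<232$ on $[21,23]$. In
(\ref{eq:C}) we used $\Gamma+S^+\ge120+420$ for $z\ge28$.

For an interval consisting of a single point, we have
\begin{equation}
\Gamma(z)-C^-(\{z\})\ge120\qquad(23\le z\le42).
\label{eq:D}
\end{equation}
Indeed, $C^-(\{z\})=0$ if $25\le z\le40$. For the remaining $z$ we have
$\Gamma(z)\ge232$ and $C^-(\{z\})\le2u_{23}^-+u_{22}^-<25$.

Finally, if $z'-z\ge4$, then $1-\pi_{[z,z']}=\lambda_z-\lambda_{z'}$, so
$C^+([z,z'])=S^+(z')-S^+(z)$. Since $S^+(z')+S^+(65-z')=4\|u^+\|_1<1228$, this
gives
\begin{equation}
C^+([z,z'])\le1228-S^+(z)-S^+(65-z')\qquad(z'-z\ge4).
\label{eq:E}
\end{equation}
Since $\sum_{j\in\mathbb Z}(\lambda_z(j)-\lambda_{z+4}(j))=8$, it also gives
\begin{equation}
C^+([z,z'])\le C^+([z,z+4])\le2\cdot11.75\cdot8=188\qquad(0\le z'-z<4).
\label{eq:F}
\end{equation}

\subsection*{\normalsize 4.3 The Lower Bound}

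\begin{lemma}
Every smooth $y$ satisfies $\Psi(y)\ge400$.
\end{lemma}

\pf Split $Z$ into $Z_1=Z\cap(17,23)$, $Z_2=Z\cap(23,42)$, and
$Z_3=Z\cap(42,48)$. When the relevant set is nonempty, put
$$p=\max Z_1,\qquad q_0=\min Z_2,\qquad q=\max Z_2,\qquad r=\min Z_3 .$$
After negating $y$ if necessary, we have $y_{23}>0$.

\medskip\noindent
{\bf Case 1: $y_{42}<0$.} Here $Z_2\ne\emptyset$. If $Z_1$ and $Z_3$ are both
nonempty, then $r-q\ge4$ or $q-p\ge4$. So (\ref{eq:basic}) and Lemma~5(b), or
its reflection, give $\Psi(y)\ge400$. Otherwise, replacing $y_j$ by $-y_{65-j}$
if necessary, we may assume that $Z_3=\emptyset$. Then $y_j<0$ for $q<j\le48$.
There are four possibilities.

\begin{itemize}
\item $Z_1=\emptyset$. Then $u_j^-y_j\ge0$ for all $j$. Lemma~7(b) with
$N=P=\{q\}$, together with (\ref{eq:D}), gives $\Psi(y)\ge346+120=466$.

\item $q-p\ge4$ and $p\le22.1$. Apply Lemma~7(b) with $N=(-\infty,p]\cup\{q\}$
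and $P=\{p,q\}$. By (\ref{eq:A}) and (\ref{eq:D}), $\Psi(y)\ge346-63+120=403$.

\item $q-p\ge4$ and $p>22.1$. By (\ref{eq:basic}) and (\ref{eq:gamma}),
$\Psi(y)\ge280+120=400$.

\item $q-p<4$. Apply Lemma~7(a) to $-y$, with $N=(-\infty,q]$ and $P=\{p,q\}$.
Since $q<27$, Lemma~5(a) gives $\Psi(y)\ge600+280-S^+(27)>499$.
\end{itemize}

\noindent
{\bf Case 2: $y_{42}>0$, $Z_2\ne\emptyset$, and $q-q_0\ge4$.} If
$Z_1\ne\emptyset$, we use (\ref{eq:basic}) and apply Lemma~5(b) to $p,q_0,q$. If
$Z_3\ne\emptyset$, we apply its reflection to $q_0,q,r$. If $q_0\le23.9$ or
$q\ge41.1$, then (\ref{eq:basic}) and (\ref{eq:gamma}) give
$\Psi(y)\ge280+120$.

If none of these holds, then Lemma~7(a) applies with $N=[q_0,q]$ and
$P=\{q_0,q\}$. By (\ref{eq:E}) and (\ref{eq:C}),
$$\Psi(y)\ge600-1228+\big(\Gamma(q_0)+S^+(q_0)\big)
+\big(\Gamma(65-q)+S^+(65-q)\big)\ge402 .$$

\noindent
{\bf Case 3: $y_{42}>0$, and either $Z_2=\emptyset$ or $q-q_0<4$.} Let $N$ be
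the union of those of the intervals $(-\infty,p]$, $[q_0,q]$, $[r,\infty)$ that
are defined, and let $P$ be the set of their finite endpoints. Each component of
$[17,48]\setminus N$ contains $23$ or $42$ and contains no point of $Z$. So
Lemma~7(a) applies. Omitting any undefined terms, (\ref{eq:B}) gives
$$\Gamma(P)\ge\Gamma(p)+\Gamma(r)\ge C^+((-\infty,p])+C^+([r,\infty)).$$
By (\ref{eq:F}), $\Psi(y)\ge600-188=412$. \B

By Lemmas 4 and 8, we may take $c=5536-400=5136$ in Lemma~1. Since
$\frac1{16}-\frac{5136}{2^{19}}=\frac{1727}{32768}$, we arrive at our main
result.

\begin{theorem}
$\displaystyle V(n)\ge\frac{1727}{32768}\,n^2-O(n)$.
\end{theorem}

\section*{\normalsize 5. Remarks and Further Questions}

The improvement is not only a matter of discretization. If the certificate of
[PRS] could be applied with no discretization error at all, it would give
$c=5456$ in Lemma~1, and hence the constant $\frac{1707}{32768}$. Getting past
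that value required the gain from sign changes.

The conjecture $\beta=\frac{117}{2192}$ corresponds to $c=4783.6\ldots$, against
our $c=5136$. We have taken no gain from the two outer quarters of the interval,
where the $12$-block coloring has eight of its eleven color changes. We have
also used the same slope bound $\frac12$ throughout the middle half, although
the weights $D_j$ vary there by a factor of about two. Refining either choice
may lower $c$, at the price of more cases. We do not know whether this approach
can reach the conjectured value.

\section*{\normalsize References}
{\footnotesize\parindent=0pt\parskip=3pt

[BCG] S. Butler, K. Costello, and R. Graham, Finding patterns avoiding many
monochromatic constellations, {\it Experimental Math.} {\bf 19} (2010), 399--411.

[DVWW] J. A. De Loera, D. Ventura, L. Wang, and W. J. Wesley, Optimization tools
for computing colorings of $[1,\dots,n]$ with few monochromatic solutions on
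$3$-variable linear equations, arXiv:2410.21651.

[GKW] T. Greenwood, J. Kariv, and N. Williams, From discrete to continuous:
monochromatic 3-term arithmetic progressions, arXiv:2301.00336.

[MM] L. Modica and S. Mortola, Un esempio di $\Gamma$-convergenza,
{\it Boll. Un. Mat. Ital. B} (5) {\bf 14} (1977), 285--299.

[PRS] P. A. Parrilo, A. Robertson, and D. Saracino, On the asymptotic minimum
number of monochromatic 3-term arithmetic progressions, {\it J. Combin. Theory
Ser. A} {\bf 115} (2008), 185--192; arXiv:math/0609532.

[ROF] L. Rudin, S. Osher, and E. Fatemi, Nonlinear total variation based noise
removal algorithms, {\it Physica D} {\bf 60} (1992), 259--268.

}

\section*{\normalsize Appendix}

The weights of [PRS] satisfy $d_{129-k}=d_k$, and $4d_1,\dots,4d_{64}$ are
$$\begin{array}{*{16}{r}}
27&22&14&14&13&11&5&2&9&14&20&24&26&29&28&26\\
26&26&26&25&24&23&23&21&22&21&27&30&37&41&48&50\\
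54&53&53&53&53&55&59&65&70&76&79&83&84&86&84&81\\
74&69&61&53&49&50&56&61&66&65&61&51&46&46&41&37
\end{array}$$

The test vectors are given by the table below and by $w^\pm_{65-j}=\pm w^\pm_j$.
It follows that $(Mw^\pm)_{65-j}=\pm(Mw^\pm)_j$. To check the table, put
$W(t)=\int_0^tw$. Since $(Mw)_j=D_jw_j+16\int_{j-1}^jh_w$, formula
(\ref{eq:h}) gives, for $1\le j\le32$,
\begin{align*}
(Mw)_j={}&D_jw_j+4\big(W(2j-2)+2W(2j-1)+W(2j)\big)\\
&+16\,W\big(32+\tfrac{2j-1}4\big)-16\,W\big(\tfrac{2j-1}4\big)+8\,W(64).
\end{align*}

{\small
$$\begin{array}{r|r|rr|rr||r|r|rr|rr}
j&D_j&w^+&Mw^+&w^-&Mw^-&j&D_j&w^+&Mw^+&w^-&Mw^-\\ \hline
1&49&-12&-4&-18&10&17&107&20&7244&20&3740\\
2&28&-18&12&-21&0&18&106&20&7768&20&3068\\
3&24&-4&0&-4&20&19&108&20&8440&20&2484\\
4&7&-3&3&-11&7&20&124&20&9480&20&2064\\
5&23&-45&13&-31&11&21&146&20&10728&20&1620\\
6&44&-27&8&-15&-8&22&162&20&11944&22&1436\\
7&55&1&19&6&10&23&170&20&13100&24&1268\\
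8&54&29&-10&24&8&24&165&20&14096&21&53\\
9&52&32&4&23&-24&25&143&20&13760&23&-3\\
10&51&10&10&8&12&26&114&20&12080&19&-6\\
11&47&-12&24&-8&-16&27&99&20&10984&11&-7\\
12&44&-37&-24&-25&8&28&117&20&11924&8&-32\\
13&43&-58&14&-39&47&29&131&20&13576&11&-63\\
14&57&-58&-6&-35&13&30&112&20&13388&12&24\\
15&78&-51&2&-26&12&31&92&20&12836&8&20\\
16&98&-46&40&-20&4&32&78&20&12760&4&12
\end{array}$$}

\end{document}
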